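# On the global convergence of extrapolated policy gradient methods in general stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy gradient methods are a natural way for independent agents to learn in a stochastic game, but little is known about their limits without zero-sum or potential structure. Giannou, Lotidis, Mertikopoulos and Vlatakis-Gkaragkounis proved that second-order stationary Nash policies are locally attracting with high probability, at a squared-distance rate of $O(1/\sqrt n)$ under REINFORCE feedback. We show that all such policies are deterministic, and that the same algorithm approaches them at rate $O(1/n)$, or $O(1/n^2)$ with constant exploration. We then give a variant, using the same feedback, that needs neither a deterministic equilibrium nor a good initialization. In every game, its actual sequence of play converges to the set of Nash policies with probability 1. In almost every game, it converges to a single, possibly mixed, Nash policy at the optimal mean-square rate $O(1/n)$, provided one parameter is large enough. A game-independent schedule attains this rate up to a factor that grows as slowly as desired.

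## 1. Introduction

Stochastic games, which go back to Shapley [2], describe agents whose joint actions determine both their rewards and the next state of a shared environment. In multi-agent reinforcement learning, the agents know neither the rewards nor the transitions, and each sees only the states, her own actions and her own rewards. This paper asks whether such agents can come to play a Nash policy, and how fast.

Most positive answers concern zero-sum games [3, 4], potential games [5, 6], or weaker notions such as coarse correlated equilibrium [7]. For policy gradient methods in general games, the benchmark is the work of Giannou et al. [1]. They show that *stable* Nash policies attract nearby trajectories with high probability. For *second-order stationary* (SOS) policies, their main theorem gives a conditional mean-square error of $O(1/\sqrt n)$ after $n$ episodes.

**Contributions and related work.** We strengthen this theorem in three ways, keeping the game model and the feedback of [1].

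1. **Global convergence.** We introduce an extrapolated policy gradient method (XPG). In every game and from every initialization, the policies it plays converge to the Nash set with probability 1 (Theorem 1).
2. **Mixed equilibria at the optimal rate.** Under (XPG), every *regular* Nash policy is locally attracting at rate $O(1/n)$. This class contains all SOS policies and, in almost every game, all Nash policies. In such games the rate holds globally and without conditioning (Theorem 2). No method can guarantee $o(1/n)$ (Proposition 3).
3. **A faster rate for the original algorithm.** Stable and SOS policies turn out to be strict, so the theorems of [1] apply to no mixed equilibrium (Proposition 1). Using this, we at least double the exponent of the REINFORCE rate in [1], for the same algorithm and under a weaker hypothesis (Theorem 3).

The closest global results come from regret testing. Foster and Young [8] treat two-player normal-form games, and Germano and Lugosi [9] obtain almost sure convergence in generic $N$-player normal-form games. Yongacoglu et al. [10] reach approximate equilibria in symmetric stochastic games. The closest local result for mixed equilibria is due to Toonsi and Shamma [11], who stabilize any regular, completely mixed equilibrium of a normal-form game with dynamics tailored to that game. We know of no earlier payoff-based rule whose play converges almost surely to the Nash set in all stochastic games, nor of one with a $1/n$ rate in generic games.

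The impossibility theorems of [11–14] concern time-invariant or continuous deterministic dynamics, and (XPG) is neither. In zero-sum matrix games, Fiegel et al. [15] obtain exploitability $\tilde O(n^{-1/4})$ uniformly over games, whereas our constants depend on the game. Their matching lower bound assumes that one player's realized actions are never observed, while here each player uses her own.

Our method periodically replaces the iterate by a signed average of recent gradient iterates. Such averaging is classical in linear algebra [16], and related devices have been used in games [17–19]. Our observation is that Runge's theorem yields one sequence of weights that works at every regular equilibrium. To make convergence global, we add a test in the spirit of [8, 9]. Its analysis borrows from [20] the idea of enlarging the set of dissatisfied players until they can solve their own subgame. Analytic continuation lets the players test a distant policy while staying near their current one.

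## 2. Preliminaries

### 2.1. Setup of the game

There are $N$ players, a finite state space $\mathcal S$, finite action sets $\mathcal A_i$, and rewards $R_i(s,\alpha)\in[-1,1]$. An episode starts at a state drawn from $\rho$. After the action profile $\alpha$ is played at $s$, the game moves to $s'$ with probability $P(s'\mid s,\alpha)$. It stops with the remaining probability, which is at least $\zeta>0$.

The set of stationary policy profiles is $\Pi=\prod_i\Delta(\mathcal A_i)^{\mathcal S}$, with coordinates $\pi_{isa}$. We use the following notation:

- $V_i(\pi)$ is the expected total reward of player $i$.
- $Q_i^\pi(s,a)$ is her expected total reward when the game starts at $s$, she first plays $a$, and all other choices follow $\pi$.
- $\nu^\pi(s)$ is the expected number of visits to $s$.

As in [1], we assume throughout that $\nu^\pi(s)>0$ for all $\pi$ and $s$. This holds, for example, if $\rho$ has full support.

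Let $\mathcal Y=\prod_i\mathcal Y_i$ be the affine hull of $\Pi$, and let $d$ be its dimension. Its direction space $\mathcal H$ consists of the vectors that sum to zero in each block $(i,s)$. To *center* a vector is to project it orthogonally onto $\mathcal H$. Norms are Euclidean, and $\operatorname{proj}$ is the projection onto $\Pi$.

Let $v(\pi)$ be the centering of $(\nu^\pi(s)Q_i^\pi(s,a))_{i,s,a}$. By the policy gradient theorem [1, Appendix D], $v_i$ is the gradient of $V_i$ along $\mathcal Y_i$. The map $v$ is rational, and its denominator is a power of $\det(I-P^\pi)$, where $P^\pi$ is the state transition matrix under $\pi$. This determinant does not vanish on $\Pi$. Hence $v$ extends to a bounded holomorphic map on a complex neighborhood of $\Pi$.

### 2.2. Solution concepts

A policy is *Nash* if no player can increase $V_i$ by deviating alone, and $\Pi^*$ denotes the set of Nash policies. By [1, Lemma 3],

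$$\pi^*\in\Pi^*\iff \langle v(\pi^*),\pi-\pi^*\rangle\le0\quad\text{for all }\pi\in\Pi. \tag{FOS}$$

Equivalently, each block of $\pi^*$ is supported on maximizers of $Q_i^{\pi^*}(s,\cdot)$.

**Definition 1** ([1]). A Nash policy $\pi^*$ is

- *stable* if $\langle v(\pi),\pi-\pi^*\rangle<0$ for all $\pi\ne\pi^*$ near $\pi^*$;
- *SOS* if $\langle Dv(\pi^*)(\pi-\pi^*),\pi-\pi^*\rangle<0$ for all $\pi\in\Pi\setminus\{\pi^*\}$;
- *strict* if (FOS) is strict for $\pi\neq\pi^*$, that is, if each $Q_i^{\pi^*}(s,\cdot)$ has a unique maximizer.

**Proposition 1.** *A Nash policy is stable if and only if it is strict, and every SOS policy is strict. If $\pi^*$ is strict, there are $c,\varrho>0$ such that*

$$\langle v(\pi'),\pi-\pi^*\rangle\le-c\|\pi-\pi^*\|\quad\text{for all }\pi,\pi'\in\Pi\text{ with }\|\pi'-\pi^*\|\le2\varrho. \tag{1}$$

This rules out non-strict SOS policies, whose existence was left open in [1, §2.2]. For normal-form games, the equivalence of stability and strictness appears in [21]. To include mixed equilibria, we need a wider class.

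**Definition 2.** Let $\pi^*$ be Nash. Let $Z\subseteq\mathcal H$ consist of the vectors that vanish off the support of $\pi^*$, and let $\Lambda$ be the orthogonal projector onto $Z$. We call $\pi^*$ *regular* if

- (R1) every maximizer of each $Q_i^{\pi^*}(s,\cdot)$ is in the support of $\pi^*$; and
- (R2) $\Lambda Dv(\pi^*)\colon Z\to Z$ is invertible.

A strict policy has $Z=\{0\}$, so

$$\text{SOS}\implies\text{stable}\iff\text{strict}\implies\text{regular}.$$

**Proposition 2.** *Fix $P$ and $\rho$. For Lebesgue-almost every choice of rewards, all Nash policies are regular.*

This is the random-stopping counterpart of a theorem of Doraszelski and Escobar [22]. Both propositions are proved in Appendix F.

## 3. Policy gradient methods

### 3.1. The basic method

After an episode played with a fully mixed policy $\hat\pi$, player $i$ can compute the REINFORCE statistic [23]

$$g_{isa}=\frac{(\text{total reward of }i)\cdot\#\{t:s_t=s,\ \alpha_{i,t}=a\}}{\hat\pi_{isa}}.$$

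Let $\hat v$ be the centering of $g$.

**Lemma 1.** *We have $\mathbb E\hat v=v(\hat\pi)$, and $\mathbb E|g_{isa}|^q\le C_q\,\hat\pi_{isa}^{1-q}$ for each $q\ge2$.*

The $\varepsilon$-greedy method of [1] plays $\hat\pi_n$ in episode $n$ and updates $\pi_n$ as follows:

$$\hat\pi_n=(1-\varepsilon_n)\pi_n+\varepsilon_n\mathrm{Unif},\qquad \pi_{n+1}=\operatorname{proj}(\pi_n+\gamma_n\hat v_n). \tag{PG}$$

Centering does not affect this update, because $\operatorname{proj}$ ignores constants added to a block.

### 3.2. Signed averaging

With exact gradients and unit step size, the pre-projection iterates of (PG) follow the map

$$T\colon\mathcal Y\to\mathcal Y,\qquad T(y)=\operatorname{proj}(y)+v(\operatorname{proj}(y)).$$

The residual $y-T(y)$ is Robinson's normal map [24]. The map $T$ is bounded and $L$-Lipschitz for some $L\ge2$. By (FOS), its set of fixed points is $\mathcal Y^*=\{\pi^*+v(\pi^*):\pi^*\in\Pi^*\}$, and $\operatorname{proj}(\pi^*+v(\pi^*))=\pi^*$.

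A fixed point coming from a regular policy may be unstable, but the Jacobian of $T$ there does not have eigenvalue 1. This is enough for suitable averages of the iterates to contract.

**Lemma 2.** *There are nonconstant real polynomials $W_\ell(z)=\sum_{j=0}^{J(\ell)}w_{\ell,j}z^j$, $\ell\ge1$, with $W_\ell(1)=1$, such that $W_\ell(M)\to0$ for every square matrix $M$ that does not have eigenvalue 1.*

A second family of weights recovers the gradient at one end of a segment from gradients near the other end.

**Lemma 3.** *There is a nonincreasing sequence $\theta_k\to0$ with $1/(1+\log k)\le\theta_k\le1$ and $\theta_{k+1}\ge\theta_k/2$ that has the following property. For each $k\ge1$, there are at most $k$ nodes $\lambda_{k,j}\in[0,\theta_k]$ and real coefficients $\mu_{k,j}$ with $\sum_j\mu_{k,j}=1$ and $\sum_j|\mu_{k,j}|\le k$, such that*

$$\Big|f(1)-\sum_j\mu_{k,j}f(\lambda_{k,j})\Big|\le\theta_k^2\sup_{\Omega_k}|f|.$$

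*Here $\Omega_k=\{z\in\mathbb C:\operatorname{dist}(z,[0,1])\le\theta_k\}$, and $f$ is any function that is holomorphic near $\Omega_k$ and real on $[0,1]$.*

These objects are constructed in Appendix D and do not depend on the game. Define

$$G(\ell)=\max_{l\le\ell}\ (l+1)^{J(l)}\sum_j|w_{l,j}|.$$

A *schedule* is a nondecreasing sequence of positive integers $\ell_k$ such that $G(\ell_k)\theta_k\to0$. Constant sequences qualify, as do sequences that diverge slowly enough. We write $G_k=G(\ell_k)$ and $J_k=J(\ell_k)$, and note that $J_k\le G_k=o(\log k)$.

### 3.3. The extrapolated method

Fix a schedule and an integer offset $m\ge0$. Play is divided into epochs $k=1,2,\dots$, with exploration $\varepsilon_k=2^{-(k+m)}$. A *query at $\pi$* plays $(1-\varepsilon_k)\pi+\varepsilon_k\mathrm{Unif}$ repeatedly and returns the average of the estimates $\hat v$. A long query $\hat v^{\rm long}(\pi)$ uses $4^{k+m}$ episodes, and a short query $\hat v^{\rm short}(\pi)$ uses $3^{k+m}$.

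**Algorithm (XPG).** Given $\pi_1\in\Pi$, epoch 1 begins by setting $y_1=\pi_1+\hat v^{\rm long}(\pi_1)$. Each epoch $k$ then has two phases.

*Test phase.* Set $x^1=y_k$ and $\mathcal D_0=\varnothing$. For $t=1,\dots,k^2$:

1. Compute
$$\hat T^t=\operatorname{proj}(x^t)+\sum_j\mu_{k,j}\,\hat v^{\rm short}\big((1-\lambda_{k,j})\operatorname{proj}(y_k)+\lambda_{k,j}\operatorname{proj}(x^t)\big).$$
2. Player $i$ *fails* if $\|\hat T_i^t-x_i^t\|>(1+t/k^2)\theta_k$.
3. Player $i$ belongs to $\mathcal D_t$ if she fails, or if she belongs to $\mathcal D_{t-1}$ and her private fair coin shows heads.
4. Each $i\in\mathcal D_t$ draws $x_i^{t+1}$ from the standard Gaussian on $\mathcal Y_i$ centered at her uniform policy. The others set $x_i^{t+1}=x_i^t$.

The output of this phase is $x_k=x^{k^2+1}$.

*Gradient phase.* Set $y^0=x_k$ and compute

$$y^{j+1}=\operatorname{proj}(y^j)+\hat v^{\rm long}(\operatorname{proj}(y^j))\quad(0\le j<J_k),\qquad y_{k+1}=\sum_{j=0}^{J_k}w_{\ell_k,j}\,y^j.$$

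Every operation splits across players. They share the schedule and the episode counter, but they exchange no messages and use no common randomness.

## 4. Convergence analysis and results

We move from arbitrary games to regular policies and then to stable ones, leaving the proofs to the appendices. Throughout, $\hat\pi_n$ is the policy actually played in episode $n$, including all exploration and testing.

### 4.1. Asymptotic convergence in arbitrary games

**Theorem 1.** *In every game, for every schedule, offset and initialization, (XPG) satisfies $\operatorname{dist}(\hat\pi_n,\Pi^*)\to0$ with probability 1.*

The Nash policies may be mixed, unstable or non-isolated. No episodes are discarded, and play is not averaged over time.

### 4.2. Convergence to regular Nash policies

Let $k(n)$ be the epoch containing episode $n$, which is deterministic, and put $\omega_n=G_{k(n)}^7$.

**Theorem 2.**

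*(a) Let $\pi^*$ be a regular Nash policy. There is $\ell^*$ such that, for every schedule with $\sup_k\ell_k\ge\ell^*$, some neighborhood $\mathcal U$ of $\pi^*$ has the following property. If $\delta\in(0,1)$, $m$ is large enough and $\pi_1\in\mathcal U$, then under (XPG) there is an event $\mathcal E$ of probability at least $1-\delta$ on which $\hat\pi_n\to\pi^*$, and*

$$\mathbb E\big[\|\hat\pi_n-\pi^*\|^2\mid\mathcal E\big]=O(\omega_n/n).$$

*(b) Suppose that all Nash policies are regular. There is $\ell^*$ such that, for every schedule with $\sup_k\ell_k\ge\ell^*$, every offset and every initialization, $\hat\pi_n$ converges with probability 1 to a random Nash policy $\pi_\infty$, and*

$$\mathbb E\|\hat\pi_n-\pi_\infty\|^2=O(\omega_n/n).$$

**Corollary 1.** *Fix $P$ and $\rho$. For almost every choice of rewards, (XPG) converges to a Nash policy with probability 1 from every initialization, at the following mean-square rates:*

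- *$O(1/n)$ for every sufficiently large constant schedule;*
- *$O(\bar\omega_n/n)$ for a game-independent schedule, where $\bar\omega_n\uparrow\infty$ is any prescribed sequence.*

For the first item, $\omega_n$ is constant. For the second, let $\ell_k\to\infty$ so slowly that $G_k^7\le\bar\omega_k$ eventually, and use $k(n)\le n$. The rate in [1] also requires one parameter to exceed a game-dependent threshold, namely the step-size constant.

The order $1/n$ is optimal, even for a central planner who observes everything.

**Proposition 3.** *There is a family of games, each with a unique Nash policy $\pi^*$ that is regular, such that every learning rule has $\limsup_n n\,\mathbb E\|\hat\pi_n-\pi^*\|^2>0$ in some game of the family.*

### 4.3. Convergence to stable Nash policies

Our last theorem concerns the unmodified method (PG).

**Theorem 3.** *Let $\pi^*$ be a stable Nash policy. Run (PG) with $\gamma_n=\gamma/(n+m)^p$ and $\varepsilon_n=\varepsilon/(n+m)^r$, where $\gamma>0$, $p\le1$ and $0\le r<2p-1$. Take $\varepsilon\in(0,1]$, and take it sufficiently small if $r=0$.*

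*Then some neighborhood $\mathcal U$ of $\pi^*$ has the following property. If $\delta\in(0,1)$, $m$ is large enough and $\pi_1\in\mathcal U$, there is an event $\mathcal E$ of probability at least $1-\delta$ on which $\pi_n\to\pi^*$ almost surely, and*

$$\mathbb E\big[\|\pi_n-\pi^*\|^2\mid\mathcal E\big]=O\big(n^{-2(p-r)}\big).$$

The exponent in [1, Theorem 2] is at most $\min\{r,p-r\}$, and that result requires SOS and $r>1-p$. For their choice $p=1$, $r=1/2$, the rate improves from $O(1/\sqrt n)$ to $O(1/n)$, for both $\pi_n$ and $\hat\pi_n$ and for every $\gamma>0$. For $p=1$, $r=0$, the rate of $\pi_n$ is $O(1/n^2)$.

Law, Walton and Yang [25] obtained errors of the order of the step size at sharp minima, assuming uniformly sub-exponential noise. Here the noise moments may diverge with $n$. The finite-time result in [1, Theorem 3] concerns a different, lazy projection scheme.

## 5. Concluding remarks

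The stability conditions of [1] select exactly the strict equilibria or a subset of them. Signed averaging extends local convergence to all regular equilibria, and testing makes convergence global.

Our rates are asymptotic, and their constants can be very large. In particular, our bound on the search time is exponential in the dimension, and a polynomial bound is not to be expected in view of PPAD-hardness [26]. The weights come from approximation theorems, and we make no claim of practical efficiency. Two questions remain open: whether play can be made to converge to a single policy in every degenerate game, and whether a game-independent rule can remove the factor $\omega_n$.

## Appendix A. Asymptotic convergence in arbitrary games

We first show that each test phase ends at an approximate fixed point of $T$. We then show that play stays near that point until the next test phase is over. In all appendices, $C$ denotes a constant independent of $k$ and $n$.

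The *error* of a query at $\pi$ is its output minus $v(\pi)$. Call epoch $k$ *accurate* if all its query errors have norm at most $0.9^{k+m}$. Appendix E shows that

$$\mathbb P(\text{epoch }k\text{ is not accurate})\le C\,16^{-(k+m)}, \tag{A.1}$$

where $C$ is also independent of $m$ and $\pi_1$.

### A.1. The test phase

**Lemma A.1.** *With probability at least $1-C16^{-k}$, epoch $k$ is accurate and $\|T(x_k)-x_k\|\le3\sqrt N\theta_k$.*

*Proof.* We may assume that $k$ is large. Write $\theta=\theta_k$, and define

$$\tilde T(x)=\operatorname{proj}(x)+\sum_j\mu_{k,j}\,v\big((1-\lambda_{k,j})\operatorname{proj}(y_k)+\lambda_{k,j}\operatorname{proj}(x)\big).$$

For large $k$, the coordinates of $\lambda\mapsto v((1-\lambda)\pi+\lambda\pi')$ are holomorphic near $\Omega_k$ and bounded there, uniformly in $\pi,\pi'\in\Pi$. Lemma 3 therefore gives

$$\sup_x\|\tilde T(x)-T(x)\|\le C\theta^2\le\theta/4.$$

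Call test $t$ *precise* if $\|\hat T^t-\tilde T(x^t)\|\le\theta/(4k^2)$. All tests of an accurate epoch are precise, since their errors are at most $k\,0.9^k$.

*Step 1: once nobody redraws, the search is over.* Suppose that all tests are precise and that $\mathcal D_t=\varnothing$ for some $t\ge1$. Then $x^{t+1}=x^t$. At the next test, each measured residual changes by at most $\theta/(2k^2)$, while the threshold rises by $\theta/k^2$. Thus $\mathcal D_{t+1}=\varnothing$, and by induction $x_k=x^t$. Since nobody failed test $t$,

$$\|T_i(x^t)-x_i^t\|\le2\theta+\theta/4+\theta/4\le3\theta\quad\text{for every }i.$$

*Step 2: each round may make progress.* For $1\le t<k^2$, call round $t$ *successful* if one of the following holds:

- test $t+1$ is not precise;
- $\mathcal D_t$ or $\mathcal D_{t+1}$ is empty;
- $\mathcal D_{t+1}\supsetneq\mathcal D_t$.

Condition on the history up to the formation of $\mathcal D=\mathcal D_t$, and suppose that $\mathcal D\ne\varnothing$. The map $z\mapsto T_{\mathcal D}(z,x^t_{-\mathcal D})$ is continuous and takes values in a fixed ball. By Brouwer's theorem, it has a fixed point $z^*$ in that ball.

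The Gaussian draw $x_{\mathcal D}^{t+1}$ lands within $\theta/(4L)$ of $z^*$ with probability at least $c_0\theta^d$, where $c_0>0$ depends only on the game. In that case $\|T_i(x^{t+1})-x_i^{t+1}\|\le\theta/2$ for all $i\in\mathcal D$. If test $t+1$ is precise, no member of $\mathcal D$ then fails it.

If nobody else fails, and all coins in $\mathcal D$ show tails, then $\mathcal D_{t+1}=\varnothing$. If somebody else fails, and all coins in $\mathcal D$ show heads, then $\mathcal D_{t+1}\supsetneq\mathcal D$. So each round succeeds with conditional probability at least $\beta=2^{-N}c_0\theta^d$.

*Step 3: conclusion.* Suppose that all tests are precise and that no $\mathcal D_t$ with $t\ge1$ is empty. Then there cannot be $N$ consecutive successes, since a nonempty set of players cannot grow $N$ times. Splitting the rounds into blocks of $N$, this event has probability at most

$$(1-\beta^N)^{\lfloor(k^2-1)/N\rfloor}.$$

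This is $O(16^{-k})$, because $\theta\ge1/(1+\log k)$. Step 1 and (A.1) complete the proof. ∎

### A.2. Proof of Theorem 1

By the Borel–Cantelli lemma, almost surely the event in Lemma A.1 holds for all large $k$. Since $T$ is bounded, $(x_k)$ is bounded, and all its limit points are fixed points of $T$. Hence $\operatorname{dist}(x_k,\mathcal Y^*)\to0$.

For large $k$, the iterates of the gradient phase satisfy

$$\|y^{j+1}-x_k\|\le\|T(y^j)-T(x_k)\|+\|T(x_k)-x_k\|+0.9^k\le L\|y^j-x_k\|+C\theta_k.$$

Thus $\|y^j-x_k\|\le CL^{J_k}\theta_k$. We also have $L^{J(\ell)}\sum_j|w_{\ell,j}|\le CG(\ell)$ for all $\ell$, since this holds with $C=1$ once $\ell+1\ge L$. As the weights sum to 1,

$$\max_j\|y^j-x_k\|+\|y_{k+1}-x_k\|\le CG_k\theta_k\to0.$$

Every policy played in gradient phase $k$ is within $C\varepsilon_k$ of some $\operatorname{proj}(y^j)$. Every policy played in test phase $k+1$ is within $C(\varepsilon_{k+1}+\theta_{k+1})$ of $\operatorname{proj}(y_{k+1})$, because the nodes lie in $[0,\theta_{k+1}]$. Since $\operatorname{proj}$ is nonexpansive and maps $\mathcal Y^*$ onto $\Pi^*$, the theorem follows. ∎

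## Appendix B. Rate of convergence to regular Nash policies

The proof of Theorem 2 has three steps. We linearize one gradient phase, show that a trajectory that comes close to a regular fixed point stays close, and bound the error along $Z$. The last step works because the noisy coordinates outside the support do not affect the projected policy.

Fix a regular $\pi^*$, with $Z$ and $\Lambda$ as in Definition 2, and let $y^*=\pi^*+v(\pi^*)$.

### B.1. Local structure

**Lemma B.1.** *There are $\varrho>0$ and $C_0\ge1$ such that, for all $e\in\mathcal H$ with $\|e\|\le\varrho$,*

$$\operatorname{proj}(y^*+e)=\pi^*+\Lambda e,\qquad \|T(y^*+e)-y^*-Me\|\le C_0\|\Lambda e\|^2,$$

*where $M=(I+Dv(\pi^*))\Lambda$. Moreover, $\|M\|\le L$, and $I-M$ is invertible on $\mathcal H$.*

*Proof.* For small $e$, the point $\pi^*+\Lambda e$ is a policy with the same support as $\pi^*$. Its difference from $y^*+e$ is $v(\pi^*)+(I-\Lambda)e$. In each block, this vector is constant on the support and, by (R1), strictly smaller off it. It therefore lies in the normal cone of $\Pi$ at $\pi^*+\Lambda e$, which proves the projection formula.

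Taylor's theorem gives the second estimate. In particular $M=DT(y^*)$, so $\|M\|\le L$. If $Me=e$, applying $\Lambda$ gives $\Lambda Dv(\pi^*)\Lambda e=0$. Then $\Lambda e=0$ by (R2), and $e=Me=0$. ∎

We shrink $\varrho$ so that $\pi^*+\Lambda e\ge\pi^*/2$ coordinatewise whenever $\|e\|\le\varrho$.

In gradient phase $k$, write $e^j=y^j-y^*$ and $y^{j+1}=T(y^j)+\xi^j$. For $A\in\{I,\Lambda\}$, put

$$\sigma_A=\sum_{j<J_k}\|A\xi^j\|,\qquad s_A=\|Ae^0\|+\sigma_A.$$

**Lemma B.2.** *If $\ell_k\ge2C_0L^3$ and $G_ks_I\le\varrho$, then, for both choices of $A$, we have $\max_j\|Ae^j\|\le G_ks_A$ and*

$$\|A(y_{k+1}-y^*)\|\le\|W_{\ell_k}(M)\|\,\|Ae^0\|+G_k(\sigma_A+s_A^2). \tag{B.1}$$

*Proof.* Write $J=J_k$. The Lipschitz bound gives $\|e^j\|\le L^Js_I\le\varrho$. By Lemma B.1, $T(y^j)=T(y^*+\Lambda e^j)$. Since $\|\Lambda e^j\|\le\|Ae^j\|$, it follows that

$$\|Ae^{j+1}\|\le L\|Ae^j\|+\|A\xi^j\|.$$

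Hence $\|Ae^j\|\le L^Js_A\le G_ks_A$.

We may now write $e^{j+1}=Me^j+\xi^j+\chi^j$ with $\|\chi^j\|\le C_0L^{2J}s_A^2$. Since $M=M\Lambda$, we have $AM^j=AM^jA$ for all $j\ge0$. Unrolling the recursion gives

$$\|A(e^j-M^je^0)\|\le L^J\big(\sigma_A+JC_0L^{2J}s_A^2\big)\le(2C_0L^3)^J(\sigma_A+s_A^2).$$

Summing with the weights $w_{\ell_k,j}$, which add up to 1, yields (B.1). ∎

### B.2. Capture and error control

For $K\ge1$, define the event

$$\mathcal E_k(\pi^*)=\{\|x_k-y^*\|\le K\theta_k\text{ and all epochs }k,k+1,\dots\text{ are accurate}\}.$$

**Lemma B.3.** *For each $K\ge1$ there is $\ell^*$ such that every schedule with $\sup_k\ell_k\ge\ell^*$ admits an index $k^*$, independent of $m$, with the following properties. For $k\ge k^*$, we have $\mathcal E_k(\pi^*)\subseteq\mathcal E_{k+1}(\pi^*)$, and $\hat\pi_n\to\pi^*$ on $\mathcal E_k(\pi^*)$. Moreover, with $h=\lceil k(n)/2\rceil$,*

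$$\mathbb E\big[\|\hat\pi_n-\pi^*\|^2\,\mathbf 1_{\mathcal E_h(\pi^*)}\big]=O(\omega_n/n).$$

*Proof.* By Lemmas 2 and B.1, we can choose $\ell^*\ge2C_0L^3$ such that $\|W_\ell(M)\|\le1/(16KL)$ for all $\ell\ge\ell^*$.

*Step 1: capture.* On $\mathcal E_k(\pi^*)$ we have $\sigma_I\le G_k0.9^k$. Recall that $G_k\theta_k\to0$ and $\theta_k\ge1/(1+\log k)$. So for all $k$ beyond some $k^*$ independent of $m$, we have $\ell_k\ge\ell^*$, $k\,0.9^k\le\theta_k/2$, and

$$s_I\le2K\theta_k,\qquad G_ks_I\le\min\{\varrho,1/8\},\qquad G_k(\sigma_I+s_I^2)\le\frac{\theta_k}{16L}.$$

Applying (B.1) with $A=I$ gives

$$\|y_{k+1}-y^*\|\le\frac{\theta_k}{8L}\le\frac{\theta_{k+1}}{4L},\qquad\text{so}\qquad\|T(y_{k+1})-y_{k+1}\|\le\frac{\theta_{k+1}}2.$$

While $x^t=y_{k+1}$, all queries of test phase $k+1$ are made at $\operatorname{proj}(y_{k+1})$. Their coefficients sum to 1, so

$$\|\hat T^t-T(y_{k+1})\|\le(k+1)0.9^{k+1}\le\theta_{k+1}/2.$$

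Thus nobody fails, and $x_{k+1}=y_{k+1}$. This proves the inclusion. By induction, no redraw occurs after epoch $k$. Convergence follows because, in each later epoch $k'$, $\max_j\|e^j\|\le2KG_{k'}\theta_{k'}\to0$.

*Step 2: the error along $Z$.* Define

$$u_k=\|\Lambda(x_k-y^*)\|,\qquad\bar\sigma_k=\sum_{j<J_k}\|\Lambda\xi^j\|\,\mathbf 1\{\|e^j\|\le\varrho\}.$$

If $\|e^j\|\le\varrho$, the corresponding query plays each action in the support of $\pi^*$ with probability at least $\pi^*_{isa}/4$. The vector $\Lambda\hat v=\Lambda g$ involves only these coordinates, so its second moment is bounded by Lemma 1. The query averages $4^{k+m}$ episodes and has bias $O(\varepsilon_k)$. Therefore

$$\|\bar\sigma_k\|_{L^2}\le CG_k2^{-k}. \tag{B.2}$$

On $\mathcal E_k(\pi^*)$ with $k\ge k^*$, we have $G_ks_\Lambda\le1/8$. So (B.1) with $A=\Lambda$ gives

$$u_{k+1}\le\tfrac1{16}u_k+G_k\bar\sigma_k+\tfrac18(u_k+\bar\sigma_k)\le\tfrac14u_k+2G_k\bar\sigma_k.$$

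Let $k=k(n)$ be so large that $k>h\ge k^*$. Iterating from $h$ to $k$ and using (B.2),

$$\|u_k\mathbf 1_{\mathcal E_h(\pi^*)}\|_{L^2}\le4^{h-k}K+CG_k^2\sum_{t=h}^{k-1}4^{t+1-k}2^{-t}\le CG_k^22^{-k}.$$

*Step 3: the policies played.* On $\mathcal E_h(\pi^*)$, every query in epoch $k$ is made at one of the points $\operatorname{proj}(y^j)=\pi^*+\Lambda e^j$. By Lemma B.2,

$$\|\hat\pi_n-\pi^*\|\le C\varepsilon_k+G_k(u_k+\bar\sigma_k).$$

The expectation in the statement is therefore at most $CG_k^64^{-k}$. Finally,

$$n\le4^{m+1}+\sum_{t\le k}\big(t^33^{t+m}+J_t4^{t+m}\big)\le CG_k4^k,$$

where $C$ depends on $m$. This gives the bound $CG_k^7/n$. ∎

### B.3. Proof of Theorem 2

*(a)* Apply Lemma B.3 with $K=1$. Let $\mathcal E$ be the event that all epochs are accurate. By (A.1), $\mathbb P(\mathcal E)\ge1-C16^{-m}$.

Put $\eta=\|\pi_1-\pi^*\|+0.9^m$. Since $T(\pi^*)=y^*$, on $\mathcal E$ we have $\|y_1-y^*\|\le L\eta$. Suppose inductively that $\|y_k-y^*\|\le B_k\eta$, with $B_k$ independent of $m$ and $\pi_1$. The measured residuals at $y_k$ are then at most $(2LB_k+k)\eta$. If this is at most $\theta_k$, nobody fails and $x_k=y_k$. The Lipschitz bound on $T$ then gives $\|y_{k+1}-y^*\|\le B_{k+1}\eta$ for another such constant.

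Only the finitely many epochs $k\le k^*$ need to be treated this way. So there is $\eta_0>0$ such that $\eta\le\eta_0$ implies $\mathcal E\subseteq\mathcal E_{k^*}(\pi^*)$. Let $\mathcal U$ be the ball of radius $\eta_0/2$ around $\pi^*$, take $m$ large, and apply Lemma B.3.

*(b)* By Lemma B.1, near each $y^*\in\mathcal Y^*$ the residual $\|T(y)-y\|$ is at least a positive multiple of $\|y-y^*\|$. The compact set $\mathcal Y^*$ is therefore finite. Outside these neighborhoods the residual is bounded away from zero, since it is continuous, positive and tends to infinity with $\|y\|$. Hence there is $K_0\ge1$ such that

$$\operatorname{dist}(y,\mathcal Y^*)\le K_0\|T(y)-y\|$$

whenever the residual is small enough.

Take $K=3\sqrt NK_0$, and take the largest of the levels $\ell^*$ given by Lemma B.3 for the finitely many Nash policies. Lemma A.1 and (A.1) give

$$\mathbb P\Big(\bigcup_{\pi^*\in\Pi^*}\mathcal E_h(\pi^*)\Big)\ge1-C16^{-h}.$$

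Letting $h\to\infty$ proves almost sure convergence, with $\pi_\infty=\pi^*$ on $\mathcal E_h(\pi^*)$ for large $h$.

Now take $h=\lceil k(n)/2\rceil$. By Lemma B.3, the union contributes $O(\omega_n/n)$ to the mean-square error. Since $\Pi$ is bounded, its complement contributes at most $C16^{-h}\le C4^{-k(n)}=O(\omega_n/n)$. ∎

### B.4. Proof of Proposition 3

Consider one state and two players with two actions each, with $R_1=-R_2=\mathbf 1\{\alpha_1=\alpha_2\}$. After the profile $(1,1)$, the game continues with probability $\beta\in[1/4,3/4]$. After any other profile it stops. If $x$ and $y$ are the players' probabilities of action 1, then

$$V_1=\frac{xy+(1-x)(1-y)}{1-\beta xy},\qquad\partial_xV_1=\frac{\phi(y)}{(1-\beta xy)^2},\qquad\partial_yV_2=\frac{-\phi(x)}{(1-\beta xy)^2},$$

where $\phi(z)=2z-1+\beta z(1-z)$.

We have $1\le\phi'\le3$ on $[0,1]$, and $\phi$ has a single root $x_\beta$ there, which lies in $(1/3,1/2)$. The signs of the derivatives show that $(x_\beta,x_\beta)$ is the only Nash policy. It is regular, because the Jacobian there is antidiagonal with nonzero entries. Implicit differentiation gives $|dx_\beta/d\beta|\ge2/27$.

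Fix a learning rule, and let $f_n(\beta)=n\,\mathbb E_\beta(\hat x_n-x_\beta)^2$, where $\hat x_n$ is player 1's probability of action 1 in episode $n$. Take $\beta\in[1/4,1/2]$ and $\beta'=\beta+1/(8\sqrt n)$.

An episode has at most four stages in expectation, and each stage contributes at most $\frac{16}3(\beta-\beta')^2$ to the relative entropy between the two models. The laws of the first $n$ episodes thus have relative entropy at most $1/3$. By Pinsker's inequality, their total variation distance is less than $1/2$. Integrate the inequality

$$(\hat x_n-x_\beta)^2+(\hat x_n-x_{\beta'})^2\ge\tfrac12(x_\beta-x_{\beta'})^2$$

against the minimum of the two laws. This gives $f_n(\beta)+f_n(\beta')\ge c_1$ for an absolute constant $c_1>0$. Therefore

$$\int_{1/4}^{3/4}\min\{f_n(\beta),c_1\}\,d\beta\ge c_1/8\quad\text{for all }n.$$

By dominated convergence, $f_n$ cannot tend to zero at every $\beta$. ∎

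## Appendix C. Rate of convergence to stable Nash policies

We prove Theorem 3. After confining the iterates near $\pi^*$, as in [1], we compare their distance from $\pi^*$ with a random walk that has negative drift.

Take $c$ and $\varrho$ from (1), and shrink $\varrho$ so that $\varrho\le c\gamma/16$. Take $m$ large, or $\varepsilon$ small if $r=0$, so that $\|\hat\pi_n-\pi_n\|\le\varrho$ for all $n$. Write

$$e_n=\pi_n-\pi^*,\qquad D_n=\|e_n\|,\qquad h_n=\gamma_n\hat v_n,\qquad\kappa_n=\gamma_n/\varepsilon_n.$$

Let $\mathcal F_n$ be the history before episode $n$. Put $I_n=\mathbf 1\{D_1,\dots,D_n\le\varrho\}$ and $\mathcal E=\{I_n=1\text{ for all }n\}$. Lemma 1 and (1), applied with $\pi'=\hat\pi_n$, give

$$\mathbb E[\|h_n\|^q\mid\mathcal F_n]\le C_q\gamma_n\kappa_n^{q-1},\qquad I_n\,\mathbb E[\langle h_n,e_n\rangle\mid\mathcal F_n]\le-c\gamma_nI_nD_n. \tag{C.1}$$

In particular, exploration contributes no bias term. Since the projection is nonexpansive,

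$$D_{n+1}^2\le D_n^2+2\langle h_n,e_n\rangle+\|h_n\|^2. \tag{C.2}$$

**Step 1: confinement.** Let $\mathcal U=\{\pi:\|\pi-\pi^*\|\le\varrho/2\}$, and consider the martingale

$$S_n=2\sum_{t\le n}I_t\big(\langle h_t,e_t\rangle-\mathbb E[\langle h_t,e_t\rangle\mid\mathcal F_t]\big).$$

Both $\sup_n\mathbb ES_n^2$ and $\mathbb E\sum_t\|h_t\|^2$ are at most $C\sum_t\gamma_t\kappa_t$. This tends to zero as $m\to\infty$, because $2p-r>1$.

By the inequalities of Doob and Markov, for large $m$ both $\sup_n|S_n|$ and $\sum_t\|h_t\|^2$ are at most $\varrho^2/4$ with probability at least $1-\delta$. On that event, (C.1), (C.2) and induction give $D_n^2\le3\varrho^2/4$ for all $n$. Hence $\mathbb P(\mathcal E)\ge1-\delta$.

**Step 2: a pathwise bound.** Let $K=\max\{C_2/c,c\}$ and $B_t=I_t\mathbf 1\{D_t>K\kappa_t\}$. Define

$$X_t=B_t\frac{\langle h_t,e_t\rangle}{D_t}+\frac{\|h_t\|^2}{2K\kappa_t},\qquad\eta_t=X_t-\mathbb E[X_t\mid\mathcal F_t],$$

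where the first term of $X_t$ is zero if $B_t=0$. By (C.1), for every $q\ge2$,

$$\mathbb E[X_t\mid\mathcal F_t]\le c\gamma_t\big(\tfrac12-B_t\big),\qquad\mathbb E[|\eta_t|^q\mid\mathcal F_t]\le C'_q\gamma_t\kappa_t^{q-1}. \tag{C.3}$$

On $\mathcal E$, we claim that

$$D_{t+1}\le\begin{cases}D_t+\eta_t-c\gamma_t/2&\text{if }D_t>K\kappa_t,\\ 3K\kappa_t+\eta_t&\text{otherwise.}\end{cases} \tag{C.4}$$

In the first case, (C.2) and $\sqrt{D^2+z}\le D+z/(2D)$ give $D_{t+1}\le D_t+X_t$. In the second, $D_{t+1}\le K\kappa_t+\|h_t\|\le2K\kappa_t+X_t$. Both cases now follow from (C.3) and $\gamma_t\le\kappa_t$.

Let $n\ge\max\{m,2\}$ and $n_0=\lfloor n/2\rfloor$. For $n_0\le t\le n$, we have $\gamma_n\le\gamma_t\le3\gamma_n$ and $\kappa_t\le3\kappa_n$. Sum (C.4) from the last $t\in[n_0,n-1]$ at which $D_t\le K\kappa_t$. If there is no such $t$, sum from $n_0$ and use $D_{n_0}\le\varrho\le c\gamma_n(n-n_0)/4$. In either case, on $\mathcal E$,

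$$D_n\le C\kappa_n+Y_n,\qquad Y_n=\max_{0\le j\le n-n_0}\Big(\sum_{t=n-j}^{n-1}\eta_t-\frac{c\gamma_nj}4\Big). \tag{C.5}$$

**Step 3: the tail of $Y_n$.** Let $x\ge\kappa_n$, and suppose that the expression in (C.5) exceeds $x$ at index $j$. Choose $l\ge0$ such that $2^lx\le x+c\gamma_nj/4<2^{l+1}x$. Then the sum of the $\eta_t$ exceeds $2^lx$, and

$$j\le j_l:=\min\big\{n-n_0,\ \lfloor2^{l+3}x/(c\gamma_n)\rfloor\big\}.$$

Each such sum is a difference of two partial sums of the martingale started at time $n-j_l$. So (E.1) and (C.3) give

$$\mathbb E\max_{j\le j_l}\Big|\sum_{t=n-j}^{n-1}\eta_t\Big|^q\le C\big[(j_l\gamma_n\kappa_n)^{q/2}+j_l\gamma_n\kappa_n^{q-1}\big]\le C(2^lx\kappa_n)^{q/2}.$$

By Markov's inequality and summation over $l$,

$$\mathbb P(Y_n>x)\le C(\kappa_n/x)^{q/2}.$$

With $q=6$, this gives $\mathbb EY_n^2=O(\kappa_n^2)$, and (C.5) yields the stated rate. With $x=\sqrt{\kappa_n}$ and $q$ large, the probabilities are summable in $n$. Hence $D_n\to0$ almost surely on $\mathcal E$. ∎

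## Appendix D. Construction of the weights

We use Runge's theorem [27, Chapter 13]: if a compact set in $\mathbb C$ has connected complement, then every function holomorphic near it is a uniform limit of polynomials on it. The first proof adapts the textbook construction of polynomials with a discontinuous pointwise limit.

*Proof of Lemma 2.* Let $K_\ell$ be the set of $z$ with $|z|\le\ell$ such that either

$$|\operatorname{Im}z|\ge2/\ell,\qquad\text{or}\qquad|\operatorname{Im}z|\le1/\ell\ \text{ and }\ |\operatorname{Re}z-1|\ge1/\ell.$$

The set $K_\ell\cup\{1\}$ is a union of at most five disjoint compact convex sets, so its complement is connected. By Runge's theorem, some polynomial $p$ satisfies $|p|\le2^{-\ell-1}$ on $K_\ell$ and $|p(1)-1|\le2^{-\ell-1}$.

Since $K_\ell$ is symmetric about the real axis, replacing $p(z)$ by $(p(z)+\overline{p(\bar z)})/2$ preserves these bounds and makes the coefficients real. Set $W_\ell=p/p(1)$. Then $W_\ell(1)=1$ and $|W_\ell|\le2^{-\ell}$ on $K_\ell$. The polynomial is nonconstant because $0\in K_\ell$.

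Fix $z\ne1$. For all large $\ell$, the closed disc of radius $1/\ell$ around $z$ lies in $K_\ell$. Indeed, it satisfies the first condition if $z$ is not real, and the second if $z$ is real. Cauchy's estimate gives

$$|W_\ell^{(j)}(z)|\le j!\,\ell^j2^{-\ell}\to0\quad\text{for each }j\ge0.$$

Applying this to each Jordan block of $M$ shows that $W_\ell(M)\to0$. ∎

*Proof of Lemma 3.* Fix an integer $b\ge2$. Let $\Omega$ be the closed $1/b$-neighborhood of $[0,1]$, and let $\Gamma$ be its boundary.

Suppose that a complex measure on $\Gamma$ annihilates $z\mapsto(z-\lambda)^{-1}$ for every $\lambda\in[0,1/b]$. Its Cauchy transform is holomorphic inside $\Gamma$ and vanishes on an interval, so it also vanishes at $\lambda=1$. By the Hahn–Banach and Riesz representation theorems, $(z-1)^{-1}$ is therefore a uniform limit on $\Gamma$ of finite linear combinations of these functions.

Cauchy's formula now gives finitely many nodes $\lambda_j\in[0,1/b]$ and coefficients $\mu_j$ such that

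$$\Big|f(1)-\sum_j\mu_jf(\lambda_j)\Big|\le\frac{\sup_\Omega|f|}{2b^2}$$

for all $f$ holomorphic near $\Omega$. For $f$ real on $[0,1]$, we may replace each $\mu_j$ by its real part. Taking $f=1$ shows that $|1-\sum_j\mu_j|\le1/(2b^2)$. Add the node 0 with coefficient $1-\sum_j\mu_j$. The coefficients then sum to 1, and the error is at most $b^{-2}\sup_\Omega|f|$.

For $b=1$, use the single node 1 with coefficient 1. Finally, choose integers $1=k_1<k_2<\cdots$ such that, for $b\ge2$, $k_b$ exceeds $e^b$, the number of nodes of rule $b$, and the sum of its absolute coefficients. For $k_b\le k<k_{b+1}$, use rule $b$ and set $\theta_k=1/b$. ∎

## Appendix E. Statistics of REINFORCE

We use the Burkholder–Rosenthal inequality [28, Chapter 2]: for martingale differences $\eta_t$ with $\mathbb E[\eta_t\mid\mathcal F_t]=0$, and for $q\ge2$,

$$\mathbb E\max_j\Big|\sum_{t\le j}\eta_t\Big|^q\le C_q\Big[\mathbb E\Big(\sum_t\mathbb E[\eta_t^2\mid\mathcal F_t]\Big)^{q/2}+\sum_t\mathbb E|\eta_t|^q\Big]. \tag{E.1}$$

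*Proof of Lemma 1.* Let $E_t$ be the event that stage $t\ge0$ is reached with $s_t=s$ and $\alpha_{i,t}=a$. On $E_t$, split the total reward into the part earned before stage $t$ and the rest. The Markov property gives

$$\mathbb Eg_{isa}=\nu^{\hat\pi}(s)Q_i^{\hat\pi}(s,a)+\mathbb E\sum_t\mathbf 1\{s_t=s\}\sum_{t'<t}R_i(s_{t'},\alpha_{t'}).$$

The last term does not depend on $a$, so centering removes it.

Let $H$ be the number of stages in the episode. Then

$$|g_{isa}|^q\le\hat\pi_{isa}^{-q}H^{2q}\sum_t\mathbf 1_{E_t},\qquad\mathbb P(E_t)\le(1-\zeta)^t\hat\pi_{isa}.$$

Given $E_t$, the variable $H-t$ is stochastically dominated by a geometric variable $H'$ with parameter $\zeta$. The moment bound therefore holds with $C_q=\sum_t(1-\zeta)^t\,\mathbb E(t+H')^{2q}<\infty$. ∎

*Proof of (A.1).* A query in epoch $k$ averages $B\ge3^{k+m}$ conditionally independent estimates and has bias $O(\varepsilon_k)$. By Lemma 1 and (E.1), applied to each coordinate, its error $\xi$ satisfies

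$$\mathbb E\|\xi\|^q\le C\big[\varepsilon_k^q+(B\varepsilon_k)^{-q/2}+(B\varepsilon_k)^{1-q}\big]\le C(2/3)^{q(k+m)/2}.$$

Since $\sqrt{2/3}<0.9$, Markov's inequality with a large fixed $q$ gives

$$\mathbb P(\|\xi\|>0.9^{k+m})\le C32^{-(k+m)}.$$

Epoch $k$ has at most $k^3+J_k+1=O(k^3)$ queries, so a union bound proves (A.1). ∎

## Appendix F. Solution concepts

*Proof of Proposition 1.* Suppose that $\pi^*$ is Nash but not strict. Then some player $i$ has a policy $\pi_i\ne\pi_i^*$ that is supported, at every state, on maximizers of $Q_i^{\pi^*}(s,\cdot)$. Put $z=(\pi_i-\pi_i^*;0)$ and $\pi^\lambda=\pi^*+\lambda z$ for $\lambda\in[0,1]$.

Player $i$'s vector of state values under $\pi^*$ also solves the Bellman evaluation equation for $\pi^\lambda$. That equation has a unique solution, so $V_i(\pi^\lambda)$ is constant in $\lambda$. Differentiating once gives $\langle v(\pi^\lambda),z\rangle=0$, so $\pi^*$ is not stable. Differentiating again at $\lambda=0$ gives $\langle Dv(\pi^*)z,z\rangle=0$, so $\pi^*$ is not SOS.

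Now let $\pi^*$ be strict, with action $a^*$ in block $(i,s)$. By continuity, there is $c>0$ such that $v_{isa}(\pi')-v_{isa^*}(\pi')\le-2c$ in every block, for all $a\ne a^*$ and all $\pi'$ near $\pi^*$. Hence

$$\langle v(\pi'),\pi-\pi^*\rangle\le-2c\sum_{i,s}\sum_{a\ne a^*}\pi_{isa}=-c\|\pi-\pi^*\|_1\le-c\|\pi-\pi^*\|.$$

This is (1), and taking $\pi'=\pi$ gives stability. ∎

*Proof of Proposition 2.* Allow arbitrary real rewards. For fixed $\pi$, the map $R\mapsto v(\pi;R)\in\mathcal H$ is linear, and we claim that it is onto. Given $u\in\mathcal H$, put $U_i(s,a)=u_{isa}/\nu^\pi(s)$ and

$$R_i(s,\alpha)=U_i(s,\alpha_i)-\sum_{s'}P(s'\mid s,\alpha)\sum_b\pi_{is'b}\,U_i(s',b).$$

These rewards telescope in expectation, so $Q_i^\pi=U_i$ and $v(\pi;R)=u$.

We use the parametric transversality theorem [29, Chapter 2]: if a smooth map $\Phi(\pi,R)$ into a vector space is a submersion, then 0 is a regular value of $\Phi(\cdot,R)$ for almost every $R$.

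Fix a relatively open face $F$ of $\Pi$, with direction space $Z$ and projector $\Lambda$. Every Nash policy in $F$ satisfies $\Lambda v=0$. By the claim, $(\pi,R)\mapsto\Lambda v(\pi;R)\in Z$ is a submersion. Hence, for almost every $R$, (R2) holds at all Nash policies in $F$.

Next, fix a block $(i,s)$, an action $b$ in the support of $F$, and an action $a$ outside it. The linear map $u\mapsto(\Lambda u,u_{isa}-u_{isb})$ sends $\mathcal H$ onto $Z\times\mathbb R$, so its composition with $v$ is also a submersion. Since $\dim F<\dim(Z\times\mathbb R)$, for almost every $R$ this composition has no zero on $F$. This gives (R1). There are finitely many faces and actions, so the proposition follows. ∎
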